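\documentclass[12pt,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Electromagnetic and sound waves\\
in Bose liquid of particles with dipole moments\\
beyond the Gross--Pitaevskii approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the permittivity tensor and the wave spectrum of a Bose liquid of particles with electric dipole moments, for interaction of arbitrary strength. The magnetic (R\"ontgen) coupling of moving dipoles is included. Two cases are treated. 1) For fixed dipoles the results hold at any temperature and wavelength. The centre and the variance of the electromagnetic line are obtained exactly, and waves travelling across the dipoles do not couple to the motion of the liquid. The splitting at a crossing with a gapped branch obeys a bound which, for helium, lies five orders of magnitude below the earlier estimate. 2) For a superfluid of arbitrary polarizable particles at zero temperature, the long-wave dispersion equation is expressed through the equation of state. Sound mixes with light only to the extent that it modulates the dipole moment per particle. Low-frequency absorption grows as the fourth power of frequency, with a coefficient fixed by the sound velocity and its dependence on the field.
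\end{abstract}

\maketitle
\newpage \tableofcontents \newpage

\section{Introduction}
The electrodynamics of polarized superfluids draws interest from two sides. Liquid helium shows an electric response to second sound \cite{Ryb04} and a narrow microwave resonance near 180 GHz \cite{Ryb07}. Polar molecules have been cooled into a Bose-Einstein condensate (BEC) \cite{Bigagli}. Helium is a strongly correlated liquid, and molecular condensates can be far from dilute, so one needs results that do not rest on weak coupling.

The existing theory of waves in such media is of mean-field type. Poluektov and Tanatarov \cite{PT} derived the permittivity of a BEC of atoms with dipole moment $d$ from a damped Gross--Pitaevskii (GP) equation. They found that sound and light are coupled with strength $\eta\sin^2\theta$, where
\begin{equation}
\eta=\frac{4\pi n_0d^2}{mc^2},
\label{eta}
\end{equation}
$n_0$ is the density, $m$ the particle mass, and $\theta$ the angle between the wave vector and the dipoles. For a gapped branch crossing the light line they obtained a relative splitting $\sqrt\eta\,\sin\theta$. Poluektov and Soroka \cite{PS} extended this theory to the vicinity of the atomic resonance. Andreev and Kuz'menkov \cite{AK} studied transverse waves with evolving dipole directions, and Wilson, Rittenhouse and Bohn \cite{WRB} the electrostatics of a polarizable condensate. Sound in dipolar superfluids has been treated beyond mean field, but without the radiation field \cite{Past}.

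In \cite{PT,PS,AK,WRB} a dipole couples to the electric field only. A moving dipole also couples to the magnetic field \cite{HMW}. This R\"ontgen term has been introduced for condensates \cite{LP}. It makes the phase of a dipolar superfluid couple to the gradient of the vector potential \cite{BJL}, and it leads to London-type equations \cite{Jiang}. We take this coupling from these works. Photon-phonon interactions in neutral superfluids have also been studied for other purposes \cite{KLZ,Caputo,Cherman}, most recently to find a limit on transparency in weak fields \cite{ENP}.

In this paper we remove the mean-field approximation from the theory of \cite{PT} and restore the R\"ontgen term, which changes the light-sound coupling at leading order. The second section formulates the many-body problem for fixed dipoles. In the third section we obtain its permittivity \eqref{eps} for any interaction, temperature and wave vector. The fourth section gives the exact centre and variance \eqref{moments} of the electromagnetic line. From these we derive in section five the bound \eqref{bound} on hybridization with gapped excitations. Section six allows the particles to be polarized and to rotate, and gives the long-wave dispersion equation \eqref{main} of an arbitrary polarized superfluid at zero temperature. In the seventh section the absorption law \eqref{absorb} replaces the phenomenological damping. To our knowledge these five results are new.

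\section{Interaction of moving dipoles with electromagnetic field}
A particle with constant dipole moment $\mathbf d=d\,\mathbf e$ and velocity $\mathbf v$ responds to the electric field in its rest frame:
\begin{equation}
L_{\rm int}=\mathbf d\cdot\Big(\mathbf E+\frac1c\,\mathbf v\times\mathbf B\Big).
\label{Lint}
\end{equation}
We substitute $\mathbf E=-\nabla\Phi-\dot{\mathbf A}/c$ and $\mathbf B={\rm rot}\,\mathbf A$, and use the identity $\mathbf d\cdot(\mathbf v\times\mathbf B)=\mathbf v\cdot(\mathbf d\cdot\nabla)\mathbf A-(\mathbf v\cdot\nabla)(\mathbf d\cdot\mathbf A)$. This gives
\begin{equation}
L_{\rm int}=-(\mathbf d\cdot\nabla)\Phi+\frac1c\,\mathbf v\cdot(\mathbf d\cdot\nabla)\mathbf A-\frac1c\frac{d}{dt}(\mathbf d\cdot\mathbf A).
\end{equation}
The total derivative can be dropped. The dipole then moves like a unit charge in the potentials $(\mathbf d\cdot\nabla)\Phi$ and $(\mathbf d\cdot\nabla)\mathbf A$, as in \cite{BJL,Jiang}. The force on a particle at rest is $(\mathbf d\cdot\nabla)\mathbf E$, rather than $\nabla(\mathbf d\cdot\mathbf E)$. In a transverse wave these two forces differ by a quantity of their own order. Thus the factor $1/c$ in \eqref{Lint} does not make the R\"ontgen term negligible.

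The charge and current densities of the dipoles are
\begin{equation}
\rho=-(\mathbf d\cdot\nabla)n,\qquad
\mathbf j=-(\mathbf d\cdot\nabla)\mathbf J=\partial_t(n\mathbf d)+{\rm rot}(\mathbf d\times\mathbf J),
\label{current}
\end{equation}
where $n$ and $\mathbf J$ are the particle density and flux. Only the term $\partial_t(n\mathbf d)$ is kept in \cite{PT,PS}. For fields proportional to $e^{i\mathbf k\cdot\mathbf r-i\omega t}$, with $\mathbf k=k\mathbf s$ and $\mathbf s\cdot\mathbf e=\cos\theta$, we include the whole current in the polarization, $\mathbf j=-i\omega\mathbf P$.

Consider $N$ spinless bosons in a periodic box, with the Hamiltonian
\begin{equation}
H=\sum_j\frac{[\mathbf p_j-\mathbf a(\mathbf r_j,t)]^2}{2m}+\sum_{i<j}U(\mathbf r_i-\mathbf r_j),
\qquad -\dot{\mathbf a}=(\mathbf d\cdot\nabla)\boldsymbol{\mathcal E}.
\label{H}
\end{equation}
The potential $U$ is real, even and twice continuously differentiable. It contains the electrostatic dipole-dipole interaction, regularized at short distances, and is otherwise arbitrary. Induced moments are represented until section \ref{general} by a constant background permittivity $\varepsilon_0$, and we put $c_0=c/\sqrt{\varepsilon_0}$.

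The electrostatic field of the dipoles is already contained in $U$ and must not be counted twice. The driving field $\boldsymbol{\mathcal E}$ in \eqref{H} is therefore related to the macroscopic field by
\begin{equation}
\mathbf E=\boldsymbol{\mathcal E}-\frac{4\pi}{\varepsilon_0}\,\mathbf s\,(\mathbf s\cdot\mathbf P).
\label{drive}
\end{equation}
The transverse field is treated as a classical self-consistent field, as in \cite{PT,PS,AK}. The dynamics of the particles is treated exactly.

\section{Dielectric permittivity of Bose liquid with fixed dipoles}
Let $|\alpha\rangle$ and $E_\alpha$ be the real eigenfunctions and the energies of \eqref{H} at $\mathbf a=0$, and $w_\alpha$ the Gibbs weights. We introduce $\mathbf J_{\mathbf k}=\sum_j\{\mathbf p_j,e^{-i\mathbf k\cdot\mathbf r_j}\}/2m$ and, for $\nu\ne0$, the matrix
\begin{equation}
R_{ab}(\nu)=\frac mN\sum_{E_\beta-E_\alpha=\hbar\nu}\frac{w_\alpha-w_\beta}{\hbar\nu}\,
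\langle\alpha|J^a_{\mathbf k}|\beta\rangle\langle\beta|J^b_{-\mathbf k}|\alpha\rangle .
\label{R}
\end{equation}
The Kubo formula gives, for ${\rm Im}\,\omega>0$,
\begin{equation}
\langle\mathbf J\rangle=-\frac{n_0}{m}\,G\,\mathbf a,\qquad
G=1-\sum_{\nu\ne0}\frac{\nu R(\nu)}{\nu-\omega}.
\end{equation}

The matrix $R$ is Hermitian and non-negative. Complex conjugation of \eqref{R} replaces $\mathbf k$ by $-\mathbf k$, while spatial inversion shows that $R$ is even in $\mathbf k$. Hence $R$ is real and symmetric. Interchanging $\alpha$ and $\beta$ then shows that it is even in $\nu$. For $\nu>0$ we can write $2R(\nu)$ as a sum of dyads $\mathbf u_l\mathbf u_l$ of real vectors, with $\nu_l=\nu$, so that
\begin{equation}
G=1+\sum_l\frac{\nu_l^2\,\mathbf u_l\mathbf u_l}{\omega^2-\nu_l^2},\qquad
f\equiv G\big|_{\omega=0}=1-\sum_l\mathbf u_l\mathbf u_l .
\label{G}
\end{equation}

The matrix $f$ is also non-negative. To see this, take a static field $\mathbf a=\mathbf b\cos(\mathbf k\cdot\mathbf r)$. In second order it changes the free energy by $(N/4m)\,\mathbf b\cdot f\mathbf b$, minus a non-negative contribution from degenerate pairs of states. By Simon's diamagnetic inequality \cite{Simon}, a vector potential cannot lower the free energy or the ground state energy of spinless bosons. Therefore $f\ge0$.

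Equations \eqref{current} and \eqref{H} give $\mathbf P=(\mathbf k\cdot\mathbf d)\langle\mathbf J\rangle/\omega$ and $\mathbf a=(\mathbf k\cdot\mathbf d)\boldsymbol{\mathcal E}/\omega$. Thus
\begin{equation}
4\pi\mathbf P=-\varepsilon_0X\boldsymbol{\mathcal E},\qquad
X=\frac{\Omega^2}{\omega^2}\,G,\qquad
\Omega^2=\frac{4\pi n_0(\mathbf k\cdot\mathbf d)^2}{m\varepsilon_0}=\eta\,c_0^2k^2\cos^2\theta .
\label{X}
\end{equation}
Here $\Omega$ is the plasma frequency of a liquid with charge $|\mathbf k\cdot\mathbf d|$. Equation \eqref{drive} becomes $\mathbf E=(1+\mathbf s\mathbf sX)\boldsymbol{\mathcal E}$. Inverting this rank-one relation in $\mathbf D=\varepsilon_0\mathbf E+4\pi\mathbf P$, we obtain
\begin{equation}
\varepsilon_{ij}(\omega,\mathbf k)=\varepsilon_0\left[\delta_{ij}-X_{ij}
+\frac{(X\mathbf s)_i\,(X\mathbf s)_j}{1+\mathbf s\cdot X\mathbf s}\right].
\label{eps}
\end{equation}
This tensor contains the dipole-dipole interaction to all orders, and it is symmetric. The antisymmetric part found in \cite{PT,PS} is absent. It arose there after the long-range interaction was added on top of the Maxwell field, which already includes it.

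\section{Electromagnetic waves in Bose liquid}
Since $\mathbf s\cdot\mathbf D=\varepsilon_0\,\mathbf s\cdot\boldsymbol{\mathcal E}$, the equation ${\rm div}\,\mathbf D=0$ makes $\boldsymbol{\mathcal E}$ transverse. It then coincides with the transverse part $\mathbf E_T$ of the field. The other Maxwell equations reduce to
\begin{equation}
\big[\omega^2-c_0^2k^2-\Omega^2G_T(\omega,\mathbf k)\big]\mathbf E_T=0,
\label{wave}
\end{equation}
where $G_T$ is the $2\times2$ block of $G$ in the plane normal to $\mathbf s$. Excitations that carry no transverse flux, $\mathbf u_l\parallel\mathbf s$, do not enter \eqref{wave}. They oscillate at their own frequency $\nu_l$ with $\boldsymbol{\mathcal E}=0$.

\subsection{Propagation across the dipoles}
At $\theta=\pi/2$ we have $\Omega=0$ and $\varepsilon_{ij}=\varepsilon_0\delta_{ij}$. The motion of the liquid causes no frequency shift, absorption or hybridization, whatever the interaction and temperature. The reason is that the R\"ontgen force cancels the gradient force. In \cite{PT} the coupling is strongest at this angle.

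\subsection{Dilute condensate}
In the Bogoliubov approximation the flux is longitudinal and excites one quasiparticle. Its frequency is given by $\hbar^2\omega_k^2=\xi_k(\xi_k+2n_0U_{\mathbf k})$, where $\xi_k=\hbar^2k^2/2m$ and $U_{\mathbf k}$ is the Fourier transform of the effective potential. The sum \eqref{G} then has the single term $\mathbf u=\mathbf s$, $\nu=\omega_k$, and \eqref{eps} becomes
\begin{equation}
\frac{\varepsilon_{ij}}{\varepsilon_0}=\Big(1-\frac{\Omega^2}{\omega^2}\Big)(\delta_{ij}-s_is_j)
+\frac{\omega^2-\omega_k^2}{\omega^2-\omega_k^2+\Omega^2}\,s_is_j .
\end{equation}
Sound and light do not mix at any angle. Sound keeps the frequency $\omega_k$, and both polarizations of light have $\omega^2=c_0^2k^2(1+\eta\cos^2\theta)$. This replaces the law of \cite{PT}, in which one polarization is shifted by $\eta\sin^2\theta$ and the other is not shifted.

\subsection{The general case}
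We now show how much of this survives in a strongly interacting liquid. Put $\bar\omega^2=c_0^2k^2+\Omega^2$. As in polariton theory \cite{Hopfield}, we introduce one amplitude $x_l$ for each transition and consider the eigenvalue problem
\begin{equation}
\omega^2\mathbf E_T=\bar\omega^2\mathbf E_T+\Omega\sum_l\nu_l\,\mathbf u_{lT}\,x_l,\qquad
\omega^2x_l=\nu_l^2x_l+\Omega\,\nu_l\,\mathbf u_l\cdot\mathbf E_T .
\label{M}
\end{equation}
Eliminating $x_l$ and using \eqref{G} returns \eqref{wave}.

Denote by $M$ the operator on the right of \eqref{M}. The sum $\sum_l\nu_l^2|\mathbf u_{lT}|^2$ is finite by \eqref{sumrule} below. So $M$ is a symmetric finite-rank perturbation of a real diagonal operator, and is self-adjoint. Its quadratic form is
\begin{equation}
c_0^2k^2|\mathbf E_T|^2+\Omega^2\,\mathbf E_T^*\cdot f\mathbf E_T
+\sum_l\big|\nu_lx_l+\Omega\,\mathbf u_l\cdot\mathbf E_T\big|^2\ \ge0 .
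\end{equation}
All frequencies are therefore real, for any value of the dipole moment.

The Green function of the transverse field is the inverse of the bracket in \eqref{wave}. It equals the field block of $(\omega^2-M)^{-1}$. For a real unit polarization vector $\mathbf t\perp\mathbf s$ the spectral theorem gives
\begin{equation}
\mathbf t\cdot\big[\omega^2-c_0^2k^2-\Omega^2G_T\big]^{-1}\mathbf t=\int\frac{dZ(z)}{\omega^2-z}.
\end{equation}
The probability measure $dZ$ is the shape of the electromagnetic line in the variable $z=\omega^2$. Its mean is $\mathbf t\cdot M\mathbf t$ and its variance is $|(M-\bar\omega^2)\mathbf t|^2$. Both can be read off from \eqref{M}:
\begin{equation}
\int z\,dZ=c_0^2k^2(1+\eta\cos^2\theta),\qquad
\int(z-\bar\omega^2)^2dZ=\Omega^2\nu_t^2,
\label{moments}
\end{equation}
where $\nu_t^2=\sum_l\nu_l^2(\mathbf u_l\cdot\mathbf t)^2$.

The centre of the line is thus independent of interaction, temperature and polarization. Correlations can only split or broaden the line around this centre.

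\section{Hybridization with excitations having an energy gap}
The quantity $\nu_t^2$ is the frequency moment of the transverse flux familiar from the theory of liquids \cite{ZM}. By \eqref{R},
\begin{equation}
\nu_t^2=\frac{m}{N\hbar^2}\big\langle[J^t_{\mathbf k},[H,J^t_{-\mathbf k}]]\big\rangle,\qquad
J^t_{\mathbf k}=\frac1m\sum_jp_{jt}\,e^{-i\mathbf k\cdot\mathbf r_j}.
\end{equation}
The component $p_t=\mathbf p\cdot\mathbf t$ commutes with $e^{\pm i\mathbf k\cdot\mathbf r}$. The kinetic energy therefore contributes $\hbar^2k^2\sum_jp_{jt}^2/m^3$ to the double commutator. The potential energy contributes $(\hbar/m)^2\sum_{i\ne j}(1-\cos\mathbf k\cdot\mathbf r_{ij})\,\partial_t^2U(\mathbf r_{ij})$, where in this section $\partial_t=\mathbf t\cdot\nabla$. In terms of the pair distribution function $g_2$,
\begin{equation}
\nu_t^2=k^2\frac{\langle p_t^2\rangle}{m^2}
+\frac{n_0}{m}\int g_2(\mathbf r)\,(1-\cos\mathbf k\cdot\mathbf r)\,\partial_t^2U\,d\mathbf r\equiv c_T^2k^2 .
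\label{sumrule}
\end{equation}

Here $c_T$ is the high-frequency shear velocity of the liquid. It stays finite as $k\to0$ in spite of the dipolar tail. Indeed, split $U=U_s+U_D$ into a short-range part and a smooth part containing the tail. The integral of $(1-\cos\mathbf k\cdot\mathbf r)\,\partial_t^2U_D$ vanishes after integration by parts along $\mathbf t$. Hence
\begin{equation}
c_T^2\le\frac{\langle p_t^2\rangle}{m^2}+\frac{n_0}{2m}\int r^2\big(g_2|\partial_t^2U_s|+|g_2-1|\,|\partial_t^2U_D|\big)\,d\mathbf r .
\end{equation}
As $\partial_t^2U_D\sim r^{-5}$, this converges in infinite volume whenever $g_2-1$ decays as some power of $r$.

Suppose now that a branch with gap $\omega_*$ crosses the light line and produces two lines $\omega_\pm$ with weights $Z_\pm$ in $dZ$. Their contribution to the variance is at least $(\omega_+^2-\omega_-^2)^2Z_+Z_-/(Z_++Z_-)$, which is the minimum of $\sum_\pm Z_\pm(\omega_\pm^2-y)^2$ over $y$. So \eqref{moments} implies
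\begin{equation}
\frac{\omega_+^2-\omega_-^2}{2c_0^2k^2}\le\sqrt\eta\;|\cos\theta|\;\frac{c_T}{c_0}\,
\sqrt{\frac{Z_++Z_-}{4Z_+Z_-}}\; .
\label{bound}
\end{equation}
At the centre of an avoided crossing $Z_\pm=1/2$, the last factor equals one, and the left side is the relative splitting $\Delta\omega/\omega_*$.

Equality holds when a single transition with $\nu_l=\bar\omega$ and $\mathbf u_{lT}\parallel\mathbf t$ exhausts the sum rule. The eigenvalues of \eqref{M} are then $\bar\omega^2\pm\Omega\nu_t$, so the bound cannot be improved from the knowledge of $c_T$ alone. Broadening is limited in the same way. By Chebyshev's inequality, at most a fraction $K^{-2}$ of the line lies outside $|z-\bar\omega^2|\le K\Omega\nu_t$.

The small factor $c_T/c_0$ expresses momentum conservation. By \eqref{sumrule} a gapped level can carry transverse weight at most $c_T^2k^2/\omega_*^2$, whereas in \cite{PT} the gapped branch inherits the full weight of the phonon.

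For an estimate we take the values $\eta=10^{-10}$ and $\omega_*\sim10^{12}\,{\rm s}^{-1}$ of \cite{PT}. We also take $c_T=10^5$ cm/s, about four times the sound velocity in helium. Then $\Delta\omega/\omega_*\lesssim3\cdot10^{-11}$ and $\Delta\omega\lesssim30\,{\rm s}^{-1}$, in place of $10^{-5}$ and $10^7\,{\rm s}^{-1}$. A stronger resonance requires an excitation that changes the moments of the particles themselves.

\section{Effects of polarizability and rotation of dipoles}
\label{general}
We now allow the particles an arbitrary internal structure. Their moments may rotate and may depend on the field and on the neighbours. The liquid is at zero temperature in a uniform field $\mathbf E_0=E_0\mathbf e$. We assume that it is homogeneous, axially symmetric about $\mathbf e$ and invariant under time reversal, and that the phonon is its only gapless excitation. At leading order in frequency and wave vector it is then described by superfluid hydrodynamics \cite{GWW}, which does not require weak interaction.

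\subsection{Equations of motion and permittivity}
At this order the Lagrangian of matter depends on $\dot\varphi$, $\nabla\varphi$, $\mathbf E$ and $\mathbf B$, where $\varphi/\hbar$ is the condensate phase. The coupling \eqref{Lint} is Galilean invariant. Therefore only the combinations $\dot\varphi+(\nabla\varphi)^2/2m$, $\mathbf E+\nabla\varphi\times\mathbf B/mc$ and $\mathbf B$ can appear. Time reversal forbids terms linear in the last of these. To second order in $\mathbf B$ the general Lagrangian can thus be written as
\begin{equation}
\mathcal L=-n(\dot\varphi+\mathbf v\cdot\nabla\varphi)+\frac{mnv^2}{2}
-W\Big(n,\mathbf E+\frac{\mathbf v\times\mathbf B}{c}\Big)+\frac{E^2-\mathbf B\cdot\mu^{-1}\mathbf B}{8\pi}.
\label{L}
\end{equation}
The fields $n$ and $\mathbf v$ are varied independently, and eliminating them gives back a function of the three combinations. The tensor $\mu$ is the permeability of the liquid at rest. The function $W$ is the exact ground state energy density at given macroscopic field, so that the polarization is $P_0\mathbf e=-\partial W/\partial\mathbf E$.

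We define the equilibrium coefficients
\begin{equation}
d=\frac{P_0}{n_0},\qquad d_*=\frac{\partial P_0}{\partial n},\qquad
c_E^2=\frac{n_0}{m}\frac{\partial^2W}{\partial n^2},\qquad
\varepsilon^0_{ij}=\delta_{ij}-4\pi\frac{\partial^2W}{\partial E_i\partial E_j}.
\end{equation}
The principal values of $\varepsilon^0$ are $\varepsilon_\parallel$ and $\varepsilon_\perp$, and we put $\varepsilon_a=\varepsilon_\parallel-\varepsilon_\perp$. If $\mathbf E_0$ is the only source of anisotropy, $W$ depends on $|\mathbf E|$ and $\varepsilon_\perp=1+4\pi P_0/E_0$.

Varying \eqref{L} gives the continuity equation, the relation $m\mathbf v=\nabla\varphi-\mathbf B\times\mathbf d/c$, and in linear order $\dot\varphi=-\partial W/\partial n$. The flow carries magnetization $n_0\mathbf d\times\mathbf v/c$. From now on $\mathbf E$ in the linearized equations is the wave field. With Faraday's law we find
\begin{align}
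m\dot{\mathbf v}&=-\frac{mc_E^2}{n_0}\nabla\delta n+(d_*-d)\,\nabla(\mathbf e\cdot\mathbf E)+(\mathbf d\cdot\nabla)\mathbf E,\label{euler}\\
\mathbf j&=\frac{\varepsilon^0-1}{4\pi}\,\dot{\mathbf E}+(d_*-d)\,\mathbf e\,\delta\dot n-n_0(\mathbf d\cdot\nabla)\mathbf v .\label{j}
\end{align}
For a plane wave of phase velocity $V=\omega/k$, equation \eqref{euler} and continuity give
\begin{equation}
\delta n=-\frac{n_0}{m}\,\frac{\mathbf h\cdot\mathbf E}{V^2-c_E^2},\qquad
\mathbf v_T=-\frac{d\cos\theta}{mV}\,\mathbf E_T,\qquad
\mathbf h=(d_*-d)\,\mathbf e+d\cos\theta\;\mathbf s .
\label{dn}
\end{equation}
Substitution in \eqref{j} yields the displacement and the permittivity:
\begin{align}
\mathbf D&=\varepsilon^0\mathbf E+4\pi\mathbf h\,\delta n-\frac{\eta c^2\cos^2\theta}{V^2}\,\mathbf E_T,\label{D}\\
\varepsilon_{ij}&=\varepsilon^0_{ij}-\frac{\eta c^2\cos^2\theta}{V^2}(\delta_{ij}-s_is_j)
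-\frac{4\pi n_0}{m}\,\frac{h_ih_j}{V^2-c_E^2}.
\end{align}
The tensor is again symmetric. The permeability $\mu$ is kept separately.

\subsection{Light and sound}
Let $\mathbf t$ now be the transverse unit vector for which $\mathbf e=\mathbf s\cos\theta+\mathbf t\sin\theta$. Then $\mathbf h=d_*\cos\theta\,\mathbf s+(d_*-d)\sin\theta\,\mathbf t$. A wave polarized normally to $\mathbf s$ and $\mathbf t$ leaves the density unchanged. Its velocity is given by $\varepsilon_\perp V^2=c^2(\mathbf t\cdot\mu^{-1}\mathbf t+\eta\cos^2\theta)$.

For the other polarization, the condition $\mathbf s\cdot\mathbf D=0$ gives
\begin{equation}
E_s=-\frac{\cos\theta}{\varepsilon_L}\,\big(\varepsilon_a\sin\theta\,E_t+4\pi d_*\,\delta n\big),\qquad
\varepsilon_L=\varepsilon_\perp+\varepsilon_a\cos^2\theta .
\end{equation}
We insert this in \eqref{dn} and in the Maxwell equation $D_t=c^2E_t/\mu_\perp V^2$, and obtain
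\begin{equation}
(V^2-c_s^2)\,\delta n=-\frac{n_0}{m}\,\Lambda\sin\theta\,E_t,\qquad
(V^2-c_e^2)\,E_t=-\frac{4\pi}{\varepsilon_e}\,\Lambda\sin\theta\,V^2\delta n .
\label{pair}
\end{equation}
Here $\varepsilon_e=\varepsilon_\parallel\varepsilon_\perp/\varepsilon_L$, and
\begin{align}
&c_s^2=c_E^2+\frac{4\pi n_0d_*^2\cos^2\theta}{m\,\varepsilon_L},\qquad
c_e^2=\frac{c^2}{\varepsilon_e}\Big(\frac1{\mu_\perp}+\eta\cos^2\theta\Big),\label{cs}\\
&\Lambda=d_*-d-\frac{\varepsilon_a}{\varepsilon_L}\,d_*\cos^2\theta .\label{Lambda}
\end{align}
The dispersion equation of the coupled waves is therefore
\begin{equation}
(V^2-c_s^2)(V^2-c_e^2)=\frac{4\pi n_0}{m\,\varepsilon_e}\,\Lambda^2\sin^2\theta\;V^2 .
\label{main}
\end{equation}

The coupling $\Lambda$ has a direct meaning. At $E_t=0$ a density wave changes the transverse component of the dipole moment per particle by $\Lambda\sin\theta\,\delta n/n_0$. The first part of \eqref{Lambda} equals $n\,\partial(P_0/n)/\partial n$ and comes from compression. The second comes from the electric field of the wave. Merely carrying constant moments along with the flow gives no coupling.

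For $c_s\ll c_e$ and weak coupling, \eqref{pair} shows that sound carries a magnetic field of magnitude $4\pi\mu_\perp(c_s/c)\,|\Lambda\sin\theta\,\delta n|$. For fixed dipoles $d_*=d$ and $\varepsilon_a=0$. This field and the mixing then vanish for interaction of any strength.

The long-wave equation of \cite{PT} is recovered if the R\"ontgen term is removed. This amounts to setting $d=0$ at fixed $d_*$, with $\varepsilon_a=0$ and $\mu=1$, which gives $\Lambda=d_*$.

\subsection{Condensate of polarizable atoms}
As an example we take the atoms of \cite{PT,PS}, with frozen intrinsic moment and isotropic polarizability $\alpha(\omega)$, and use the GP equation with constant $g$. The dipole-dipole interaction is counted once if the acting field is the Lorentz field $\mathbf E+4\pi\mathbf P/3$. The changes of polarization and chemical potential are then
\begin{align}
\delta\mathbf P&=\mathbf d\,\delta n+n_0\alpha\Big(\mathbf E+\frac{4\pi}3\delta\mathbf P\Big),\\
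\delta\mu_{\rm ch}&=\Big(g+\frac{\hbar^2k^2}{4mn_0}\Big)\delta n-\mathbf d\cdot\Big(\mathbf E+\frac{4\pi}3\delta\mathbf P\Big).
\end{align}
Let $\varepsilon(\omega)$ be defined by $(\varepsilon-1)/(\varepsilon+2)=4\pi n_0\alpha/3$. Solving for $\delta\mathbf P$, we arrive at \eqref{euler} and \eqref{j} with $\varepsilon^0=\varepsilon(\omega)$ and
\begin{equation}
d_*=\frac{\varepsilon+2}{3}\,d,\qquad
c_E^2=\frac{n_0}{m}\Big(g-\frac{4\pi}{3}\,d\,d_*\Big)+\frac{\hbar^2k^2}{4m^2},\qquad
\Lambda=\frac{\varepsilon-1}{3}\,d .
\end{equation}
In this model \eqref{main} holds for all $\omega$ and $k$. At $\alpha=0$ formula \eqref{cs} gives the usual dipolar Bogoliubov spectrum \cite{Lahaye}. For $\varepsilon=1.06$, the value for helium, the coupling $\Lambda^2$ is $4\cdot10^{-4}$ of the value $d^2$ that follows from \cite{PT}.

\section{Dissipation at zero temperature}
In \cite{PT,PS} the losses are described by phenomenological constants, and the imaginary part of $\varepsilon$ is linear in $\omega$ at low frequencies. At zero temperature it can instead be calculated from \eqref{L}. The mechanism is the creation of phonon pairs, known from Raman scattering in helium \cite{Stephen} and from the acoustic dynamical Casimir effect \cite{Casimir}.

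We work at leading order in $c_s/c$. The wave then acts as a uniform field $\mathbf E(t)$, and processes with a photon in the final state drop out. The state $n=n_0$, $\mathbf v=0$ solves the equations of motion for any such field. We expand \eqref{L} around this state and eliminate the electrostatic field of the density fluctuations. The result is
\begin{equation}
H_{\rm ph}=\sum_{\mathbf q}\left[\frac{n_0q^2}{2m}|\varphi_{\mathbf q}|^2
+\frac{m\,c_s^2\big(\hat{\mathbf q};\mathbf E(t)\big)}{2n_0}\,|\delta n_{\mathbf q}|^2\right],
\end{equation}
with $c_s$ given by \eqref{cs}. The field enters only the second term.

At $\mathbf E=\mathbf E_0$ the phonon frequency is $\omega_{\mathbf q}=c_sq$, and $\delta n_{\mathbf q}=(\hbar\omega_{\mathbf q}n_0/2mc_s^2)^{1/2}(b_{\mathbf q}+b^\dagger_{-\mathbf q})$. The phonon part of the total dipole moment is thus
\begin{equation}
-\frac{\partial H_{\rm ph}}{\partial E_i}=-\frac12\sum_{\mathbf q}\hbar\omega_{\mathbf q}\,\Gamma_i\,
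(b_{\mathbf q}+b^\dagger_{-\mathbf q})(b_{-\mathbf q}+b^\dagger_{\mathbf q}),\qquad
\Gamma_i(\hat{\mathbf q})=\Big(\frac{\partial\ln c_s}{\partial E_i}\Big)_{n}.
\end{equation}
Its matrix element for creating the pair $(\mathbf q,-\mathbf q)$ is $-\hbar\omega_{\mathbf q}\Gamma_i$. Counting each pair once, the golden rule gives
\begin{equation}
{\rm Im}\,\varepsilon_{ij}=4\pi\cdot\frac{\pi\hbar}{2}\int\frac{d\mathbf q}{(2\pi)^3}\,
\omega_{\mathbf q}^2\,\Gamma_i\Gamma_j\,\delta(\omega-2\omega_{\mathbf q})
=\frac{\hbar\omega^4}{32}\left\langle\frac{\Gamma_i\Gamma_j}{c_s^3}\right\rangle,
\label{absorb}
\end{equation}
where the brackets denote the average over directions of $\mathbf q$.

Each additional phonon in the final state costs a factor of order $\hbar\omega^4/mn_0c_s^5$, and gradient terms in the Lagrangian also bring higher powers of $\omega$. So \eqref{absorb} is the leading low-frequency term at any interaction strength. For fixed dipoles $\Gamma_i=0$. This agrees with \eqref{G} and \eqref{X}, since the total flux is conserved.

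If $\mathbf E_0$ is the only source of anisotropy, a small field normal to it just tilts the axis $\mathbf e$. Let $\vartheta$ and $\phi$ be the polar angles of $\mathbf q$. Then $\Gamma_x=-E_0^{-1}\cos\phi\;\partial_\vartheta\ln c_s$, and
\begin{equation}
{\rm Im}\,\varepsilon_\perp=\frac{\hbar\omega^4}{64E_0^2}
\left\langle\frac{(\partial_\vartheta\ln c_s)^2}{c_s^3}\right\rangle .
\end{equation}
The absorption is then determined by the angular dependence of the sound velocity alone.

For $|\varepsilon_a|\ll\varepsilon_\perp$, formula \eqref{cs} takes the form $c_s^2=c_\perp^2+(c_\parallel^2-c_\perp^2)\cos^2\vartheta$. With the integral
\[
\int_0^1\frac{x^2(1-x^2)\,dx}{(a+bx^2)^{7/2}}=\frac{2}{15\,a^2(a+b)^{3/2}}
\]
we obtain
\begin{equation}
{\rm Im}\,\varepsilon_\perp=\frac{\hbar\omega^4}{480E_0^2}\,
\frac{(c_\parallel^2-c_\perp^2)^2}{c_\perp^4\,c_\parallel^3}.
\end{equation}
For a molecular condensate with $c_\parallel=2c_\perp=0.2$ cm/s, $E_0=300$ V/cm and $\omega/2\pi=100$ Hz, this is about $4\cdot10^{-16}$.

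\section{Conclusion}
We have obtained the permittivity and the wave spectrum of a polarized Bose liquid without assuming weak interaction. For fixed dipoles the electromagnetic line is centred at $\omega^2=c_0^2k^2(1+\eta\cos^2\theta)$ at all temperatures and wavelengths. Its variance is set by the shear velocity, which limits the relative splitting at any avoided crossing to $\sqrt\eta\,|\cos\theta|\,c_T/c_0$. The much stronger hybridization predicted earlier disappears once the R\"ontgen term and momentum conservation are respected.

For particles of arbitrary structure at zero temperature, the long-wave dispersion equation follows from the equation of state. The mixing of sound and light is governed by the modulation $\Lambda$ of the moment per particle, and the low-frequency absorption by the field dependence of the sound velocity.

The transverse field was treated classically throughout. The results for fixed dipoles involve no further approximation within the model \eqref{H}. Those for polarizable particles rest on superfluid hydrodynamics and hold in the long-wave limit. We do not explain the helium resonance \cite{Ryb07}, but any explanation based on the motion of aligned constant moments must satisfy \eqref{bound}.

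\end{document}
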